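\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Pointwise Bounds and Blow-up for Polyharmonic Inequalities with Derivative Terms: the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the following question for all integers $m\ge1$ and $n\ge2$.
\medskip

\noindent{\bf Question.} For which exponents $\lambda_k\ge0$ do the nonnegative solutions of
\[
0\le-\Delta^mu\le\sum_{k=0}^{2m-1}(1+|D^ku|)^{\lambda_k}\quad\text{in }B_2(0)\setminus\{0\}\subset\R^n
\]
obey a pointwise bound as $x\to0$, and what is the optimal bound?
\medskip

We also decide which derivatives obey a bound. For $m\ge2$ we allow power weights and find the optimal bound for every derivative of order less than $2m$. This completes results of Taliaferro, which require $m\ge3$ odd, $2m\le n$ and subcritical exponents. For $m=1$ and $n\ge4$, the critical exponent of the gradient term turns out to be $\frac{n-2}{n-3}$, and not the value $\frac n{n-1}$ given by scaling. The results remain true when the origin is replaced by a compact manifold of codimension at least three.
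\medskip

\noindent{\it Keywords}: Isolated singularity; Polyharmonic inequality; Gradient nonlinearity; Critical exponent.
\end{abstract}

\section{Introduction}

Fix integers $m\ge1$, $n\ge2$ and a constant $K>0$, and write $B_r=B_r(0)\subset\R^n$. A \emph{solution} always means a $C^{2m}$ nonnegative solution. Our subject is the following question.
\medskip

\noindent{\bf Question 1.} Let $0\le i\le2m-1$. For which exponents $\lambda_k\ge0$ is there a continuous $\varphi\colon(0,1)\to(0,\infty)$ such that all solutions of
\begin{equation}\label{P}
0\le-\Delta^mu\le K\sum_{k=0}^{2m-1}(1+|D^ku|)^{\lambda_k}\quad\text{in }B_2\setminus\{0\}
\end{equation}
satisfy $|D^iu(x)|=O(\varphi(|x|))$ as $x\to0$? How small can $\varphi$ be?
\medskip

When $\varphi$ exists, we say that $D^iu$ \emph{has a pointwise bound}. An estimate $O(\varphi)$ is \emph{optimal} if some solution violates $o(\varphi)$. An estimate $o(\varphi)$ is \emph{optimal} if, for every positive $\psi$ with $\psi(0+)=0$, some solution violates $O(\psi\varphi)$.

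\begin{rem}\label{rG}
Let $\Gamma(r)=r^{2-n}$ if $n\ge3$ and $\Gamma(r)=\log(5/r)$ if $n=2$. Put $\Gamma_0=\Gamma$, and $\Gamma_k(r)=r^{2-n-k}$ for $k\ge1$. The function $\Gamma(|x|)$, also denoted by $\Gamma$, solves \eqref{P}. Hence an estimate $|D^iu|=O(\Gamma_i(|x|))$ is optimal whenever it is true.
\end{rem}

Ghergu, Moradifam and Taliaferro \cite{GMT} proved that $u\ge0$ and $-\Delta^mu\ge0$ already imply $u=O(\Gamma)$ if $m$ is even or $2m>n$. In the latter case they also bounded some derivatives of low order. Taliaferro studied $0\le-\Delta^mu\le f(u)$ for $m=1$ in \cite{T1,T2}, and for the remaining $m$ in \cite{T}. His general results for power nonlinearities, \cite[Theorems 5.1 and 5.2]{T}, give upper bounds for \eqref{P}, with weights, provided that
\begin{equation}\label{old}
m\ge3\text{ is odd},\qquad 2m\le n,\qquad \lambda_k(n-2m+k)<n\quad\text{for all }k.
\end{equation}
His examples concern right sides without derivatives.

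We remove all three restrictions in \eqref{old}. We settle the existence part of Question 1 for all $m,n,i,\lambda_k$, and we always find the optimal bound for $u$. We also find the optimal bounds for the derivatives, with one exception: for $\nabla u$ when $m=1$, $n\le3$ and $\lambda_1>\frac n{n-1}$, we determine only the optimal power of $|x|$. The last condition in \eqref{old} is not the correct one when $m=1$, or when $m$ is even and $2m<n$.

Our arguments are local, so they apply to a second question as well.
\medskip

\noindent{\bf Question 2.} What happens in Question 1 if the origin is replaced by a compact manifold $\Sigma$, and $|x|$ by the distance to $\Sigma$?
\medskip

For second order \emph{equations} with gradient terms, see \cite{BGV,FQ}. Estimates for supercritical exponents are obtained in \cite{BGV} by the Bernstein method, which differentiates the equation and so does not apply to \eqref{P}. Singular sets for the conformally invariant polyharmonic equation are studied in \cite{DY}.

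We use several known ideas. For $m\ge2$ we start from the representation formula of \cite{GMT}, use a doubling argument in the spirit of \cite{PQS}, and refine the examples of \cite[Lemma 4.4]{T}. For $m=1$ we combine an Aleksandrov estimate that involves only small gradients, as in \cite{Sa}, a choice of good spheres, as in \cite{BS}, and Domar's summation over levels \cite{Do}. In the plane we use the Beurling--Nevanlinna projection.

\section{Results for Question 1}

We begin with $m\ge2$. As in \cite{T}, we allow weights with arbitrary $\alpha_k\in\R$:
\begin{equation}\label{W}
0\le-\Delta^mu\le K\sum_{k=0}^{2m-1}|x|^{-\alpha_k}(1+|D^ku|)^{\lambda_k}\quad\text{in }B_2\setminus\{0\}.
\end{equation}
There are three cases.
\begin{itemize}
\item[(A)] $m$ is odd or $2m>n$;
\item[(B)] $m$ is even and $2m<n$;
\item[(C)] $m$ is even and $2m=n$.
\end{itemize}
For $0\le k\le2m-1$ let
\[
s_k=n-2m+k,\qquad \gamma_k=\alpha_k+\lambda_k(n-2+k)-(2m+n-2),
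\]
\[
d_k=n-\lambda_k\max\{s_k,0\}\ \text{ in case (A)},\qquad d_k=2m-k\lambda_k\ \text{ in cases (B), (C)}.
\]
Note that $d_k=0$ implies $\lambda_k>1$. The condition for a bound is the following.
\begin{itemize}
\item[(H)] All $d_k$ are nonnegative. If $d_k=0$, then $\gamma_k\le0$ in case (A) and $\gamma_k<0$ in case (B).
\end{itemize}
To state the bounds, define for $0<\rho\le1$
\[
\Phi_k(\rho)=\begin{cases}\rho^{-s_k}&\text{if }s_k>0,\\ \log(e/\rho)&\text{if $s_k=0$ and $n$ is even},\\ 1&\text{otherwise},\end{cases}
\qquad
\omega=\begin{cases}1&\text{in case (A)},\\ 1/\Phi_0&\text{in cases (B), (C)},\end{cases}
\]
\[
P_k=\omega\Phi_k,\qquad \Theta_k(\rho)=\frac{\omega(\rho)}{\rho^nP_k(\rho)^{\lambda_k}},\qquad \Lambda_k(r)=r^{2m+n-2-\alpha_k}\Gamma_k(r)^{\lambda_k}.
\]
Then $\Theta_k(\rho)$ is $\rho^{-d_k}$ times a power of $\log(e/\rho)$, and $\Lambda_k(r)=r^{-\gamma_k}$ unless $(n,k)=(2,0)$. Either $P_k\equiv1$ or $P_k(0+)=\infty$. Finally let
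\[
\rho_*(r)=\min\big(\{1\}\cup\{\rho\in(0,1]:\ \Theta_k(\rho)\le\Lambda_k(r)\text{ for some $k$ with }d_k>0\}\big).
\]
As $r\to0$, $\rho_*(r)$ either tends to zero or stays away from zero.

\begin{thm}\label{t1}
Let $m\ge2$ and $0\le i\le2m-1$, and consider solutions of \eqref{W}. If $P_i\equiv1$, then $|D^iu|=O(\Gamma_i(|x|))$ for all exponents. If $P_i\not\equiv1$, then the following hold.
\begin{itemize}
\item[\rm(i)] $D^iu$ has a pointwise bound if and only if {\rm(H)} holds.
\item[\rm(ii)] If {\rm(H)} holds, and $\gamma_k\le0$ whenever $d_k=0$, then
\begin{equation}\label{b1}
|D^iu(x)|=O\big(\Gamma_i(|x|)\,P_i(\rho_*(|x|))\big)\quad\text{as }x\to0.
\end{equation}
In case {\rm(A)} with $\rho_*(0+)=0$, the $O$ is to be replaced by $o$. The resulting estimate is optimal.
\item[\rm(iii)] If {\rm(H)} holds, and $d_k=0<\gamma_k$ for some $k$ (so that we are in case {\rm(C)}), then
\[
\log(1+|D^iu(x)|)=O(|x|^{-\tau}),\qquad\tau=\max_{d_k=0}\frac{\gamma_k}{\lambda_k-1}.
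\]
This estimate is optimal.
\end{itemize}
\end{thm}

The assertion for $P_i\equiv1$ is due to \cite{GMT}. If $2m<n$, then $\rho_*(r)=r^b$ with $b=\max\{0,\max_{d_k>0}\gamma_k/d_k\}$, and the function in \eqref{b1} is
\[
|x|^{-(n-2+i)-b(n-2m+i)}\ \text{ for odd }m,\qquad |x|^{-(n-2+i)-bi}\ \text{ for even }m.
\]
Without weights, $d_k=0$ implies $\gamma_k>0$. Thus for \eqref{P} condition (H) says that, for all $k$,
\[
\lambda_k(n-2m+k)<n\ \text{ in (A)},\qquad k\lambda_k<2m\ \text{ in (B)},\qquad k\lambda_k\le2m\ \text{ in (C)},
\]
and $\tau=n-2$ in (iii).

\begin{rem}\label{rg}
The proof shows that {\rm(ii)} remains true if the $1$ in the $k$th term of \eqref{W} is replaced by any positive function that is $O(\Gamma_k(|x|)P_k(\rho_*(|x|)))$. By adding a multiple of $\Gamma$, one can then weaken $u\ge0$ to $u\ge-C\Gamma$. Hence Theorem \ref{t1} contains \cite[Theorems 5.1 and 5.2]{T}, and shows that all the estimates there are optimal in their $o$ form when $b>0$.
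\end{rem}

Now let $m=1$. With $p=\lambda_0$ and $q=\lambda_1$, inequality \eqref{P} reads
\begin{equation}\label{L}
0\le-\Delta u\le K\big((1+u)^p+(1+|\nabla u|)^q\big)\quad\text{in }B_2\setminus\{0\}.
\end{equation}
Put $\sigma=\max\{n-3,0\}(q-1)$.

\begin{thm}\label{t2}
The solutions of \eqref{L} have a pointwise bound if and only if
\begin{equation}\label{H1}
(n-2)p\le n,\qquad (n-2)p(q-1)\le q,\qquad \sigma<1.
\end{equation}
If \eqref{H1} holds, then the optimal estimate as $x\to0$ is
\[
u(x)=\begin{cases}
O(\Gamma(|x|))&\text{if $n=2$ or }q\le\frac n{n-1},\\[2pt]
o\big(|x|^{-1}\log\frac5{|x|}\big)&\text{if $n=3$ and }q>\frac32,\\[2pt]
o(|x|^{-a}),\quad a=\frac{1+\sigma}{1-\sigma},&\text{if $n\ge4$ and }q>\frac n{n-1}.
\end{cases}
\]
\end{thm}

So for small $p$ the critical value of $q$ is $\frac{n-2}{n-3}$ if $n\ge4$, and there is none if $n\le3$. The reason is that a superlinear gradient term cannot by itself produce a strict local maximum. The extremal solutions in the last two lines are large on thin tubes that run into the origin, whereas those of Theorem \ref{t1} are large on small balls.

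\begin{thm}\label{t3}
For solutions of \eqref{L}, $\nabla u$ has a pointwise bound if and only if \eqref{H1} holds and, when $n\le3$, also $q\le5-n$. Under these conditions the following hold.
\begin{itemize}
\item[\rm(i)] If $q\le\frac n{n-1}$, the optimal estimate is $|\nabla u|=O(|x|^{1-n})$.
\item[\rm(ii)] If $n\ge4$ and $q>\frac n{n-1}$, the optimal estimate is $|\nabla u|=o(|x|^{-a/(2-q)})$.
\item[\rm(iii)] If $n\le3$ and $\frac n{n-1}<q<5-n$, then
\[
|\nabla u|=O\big(|x|^{-\frac1{3-q}}\big)\ \text{ for }n=2,\qquad |\nabla u|=o\Big(\big(|x|^{-1}\log\tfrac5{|x|}\big)^{\frac1{2-q}}\Big)\ \text{ for }n=3,
\]
and $|x|^{-b}$ is not a bound for any $b<\frac1{5-n-q}$.
\item[\rm(iv)] If $n\le3$ and $q=5-n$, no power of $|x|$ is a bound.
\end{itemize}
\end{thm}

\section{Results for Question 2}

Let $\Sigma\subset B_2$ be a nonempty compact $C^\infty$ submanifold without boundary, and let $d(x)=\operatorname{dist}(x,\Sigma)$.

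\begin{thm}\label{t4}
If $\Sigma$ has codimension at least three, then Theorems \ref{t1}--\ref{t3} remain true when $B_2\setminus\{0\}$, $|x|$ and $x\to0$ are replaced by $B_2\setminus\Sigma$, $d(x)$ and $d(x)\to0$.
\end{thm}

In particular, neither the critical exponents nor the optimal rates depend on $\dim\Sigma$.

\section{Preliminary results}

The letters $C,c$ denote positive constants, $X\approx Y$ means $cY\le X\le CY$, and $e_n=(0,\dots,0,1)$. Let $\Phi$ be the fundamental solution of $\Delta^m$ which is a multiple of $|x|^{2m-n}\log\frac5{|x|}$ if $n$ is even and $n\le2m$, and a multiple of $|x|^{2m-n}$ otherwise. In $B_5$ we have $|D^k\Phi(x)|\le C\Phi_k(\min\{1,|x|\})$ for $k<2m$. If $2m\le n$, then $\Phi$ has the sign $(-1)^m$ in $B_5$.

The first four lemmas are used for the upper bounds.

\begin{lem}\label{loc}
Let $u$ be a solution of $-\Delta^mu\ge0$ in $B_2\setminus\{0\}$. For $0<r=|x|<1/4$ put
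\[
w(\xi)=r^{n-2}u(x+r\xi/8),\qquad g=-\chi_{B_3}\Delta^mw,\qquad \vp=\int g,\qquad h=w+\Phi*g.
\]
Then $\vp\to0$ as $x\to0$. Moreover $|D^kh|\le Cr^{n-2+k}\Gamma_k(r)$ in $B_2$ for $k<2m$, with $C$ independent of $x$.
\end{lem}

\begin{proof}
Let $f=-\Delta^mu$. By \cite[Lemma 2.4]{GMT},
\begin{equation}\label{int}
\int_{B_r}u=O(r^n\Gamma(r))\quad\text{and}\quad\int_{B_1}|y|^{2m-2}f(y)\,dy<\infty.
\end{equation}
Hence $\vp\to0$ and $\|h\|_{L^1(B_3)}\le Cr^{n-2}\Gamma(r)$. Since $\Delta^mh=0$ in $B_3$, interior estimates prove the lemma unless $n=2$ and $k\ge1$.

In that case it suffices to show that $\int_{r/2<|z|<2r}|\nabla u|\le Cr$. By \cite[Theorem 3.1]{GMT}, $u(z)$ is the sum of a function smooth in $B_1$, a linear combination of the $D^\alpha\Phi(z)$ with $|\alpha|\le2m-2$, and $-\int_{B_1}\Psi(z,y)f(y)\,dy$, where
\[
\Psi(z,y)=\Phi(z-y)-\sum_{|\alpha|\le2m-3}\frac{(-y)^\alpha}{\alpha!}D^\alpha\Phi(z).
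\]
The first two terms have gradient $O(1/|z|)$. The corresponding Taylor remainder of $|z-y|^{2m-2}$ does not depend on $z$, so $\nabla_z\Psi$ is homogeneous of degree $2m-3$ in $(z,y)$. For $r=1$ we have
\[
\int_{r/2<|z|<2r}|\nabla_z\Psi(z,y)|\,dz\le Cr|y|^{2m-2},
\]
by Taylor's theorem if $|y|\le1/4$ and term by term otherwise. By homogeneity this holds for all $r$, and \eqref{int} completes the proof.
\end{proof}

\begin{lem}\label{abp}
Let $G>0$ and $u\in C^2(\overline{B_\rho(y)})$. Suppose that $u\le u(y)+G\rho$, and that $-\Delta u\le AG/\rho$ wherever $|\nabla u|\le9G$. Then $u\ge u(y)-G\rho$ on a set of measure at least $c(n,A)\rho^n$.
\end{lem}

\begin{proof}
We may take $y=0$, $u(0)=0$ and $G=\rho=1$. Let $v=u-4|z|^2$. For each $\xi\in B_1$, the function $v-\xi\cdot z$ vanishes at $0$ and is negative on $\partial B_1$, so it has an interior maximum. At that point $\nabla v=\xi$, $D^2v\le0$, $u\ge-1$ and $|\nabla u|\le9$. Hence $|\det D^2v|\le(8+A/n)^n$ there. The area formula for $\nabla v$ gives the result.
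\end{proof}

\begin{lem}\label{grad}
Let $0\le\beta<1$. Suppose that $w\in C^2(\overline{B_1})$ satisfies $|\Delta w|\le A+\Lambda|\nabla w|^q$ and $|w(y)-w(z)|\le T|y-z|^\beta$. Then either $|\nabla w(0)|\le CT$, or
\[
G^{2-\beta}\le CT(A+\Lambda G^q)^{1-\beta}\quad\text{for some }G\ge|\nabla w(0)|.
\]
Here $C=C(n,q)$.
\end{lem}

\begin{proof}
Assume $\nabla w(0)\ne0$. Let $y$ maximize $(1-|y|)|\nabla w(y)|$, and put $G=|\nabla w(y)|$ and $\delta=(1-|y|)/2$. Then $|\nabla w|\le2G$ in $B_\delta(y)$. The interior gradient estimate gives
\[
G\le C_1Ts^{\beta-1}+C_1s(A+\Lambda G^q)\quad\text{for }0<s\le\delta.
\]
Define $s$ by $s^{1-\beta}G=2C_1T$. If $s\le\delta$, we get the second alternative. Otherwise $|\nabla w(0)|\le2\delta G\le4C_1T$.
\end{proof}

\begin{lem}\label{plane}
Let $n=2$. Suppose that $w\in C^2(\overline{B_2})$ is nonnegative and $0\le-\Delta w\le A+\Lambda|\nabla w|^q$, where $A>0$ and $\Lambda(2A)^q\le A$. Put $S=A+\int_{B_2}w$. Then, with an absolute constant $C$,
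\begin{equation}\label{half}
[w]_{C^{1/2}(B_1)}+\int_0^{1/2}\Big(\sup_{B_s}w-w(0)\Big)\frac{ds}{s^{3/2}}\le CS.
\end{equation}
If $q=3$ and $S+\Lambda\le N$, then also $|\nabla w(0)|\le C(N)$.
\end{lem}

\begin{proof}
Fix $y\in B_1$. At a local maximum of $w+A|\cdot-y|^2$ in $B_1(y)$ we would have $|\nabla w|\le2A$, and so $4A\le-\Delta w\le2A$. Thus there is none, and
\[
M(s):=\max_{\partial B_s(y)}w-w(y)+As^2\ge\sup_{B_s(y)}w-w(y)\ge0.
\]
In the unit disc of $\mathbb C$, write $w(y+\zeta)$ as a Green potential plus a Poisson integral of positive measures. Move each pole $z$ to $-|z|$. Both kernels decrease with the angle between $\zeta$ and $z$. We therefore obtain a superharmonic $w^*\ge0$ with $w^*(s)\le w\le w^*(-s)$ on $\partial B_s(y)$.

The function $F=w^*+A(1+\operatorname{Re}\zeta^2)$ is nonnegative and superharmonic, and $F(-s)\ge w(y)+A+M(s)$. Consider harmonic measure at $t\in(0,\frac12)$ in the disc slit along $(-1,0]$. The map $\sqrt\zeta$ shows that the circle has measure at most $C\sqrt t$, and that the density at $-s$ is at least $c\sqrt t\,s^{-3/2}$ for $t<s<\frac12$. The minimum principle for $F$ gives
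\[
w(y)-\min_{\partial B_t(y)}w+c\sqrt t\int_t^{1/2}M(s)\frac{ds}{s^{3/2}}\le C\sqrt t\,(w(y)+A).
\]
The minimum is at most the mean of $w$ over $B_t(y)$. So one small fixed $t$ gives $w(y)\le CS$, and then \eqref{half} follows.

Suppose the last assertion fails, so that $G_j=|\nabla w_j(0)|\to\infty$ along a sequence. By \eqref{half} there are $s_j\in[G_j^{-1},G_j^{-1/2}]$ with $\sup_{B_{3s_j}}w_j-w_j(0)=o(\sqrt{s_j})$. The functions $v_j(\xi)=s_j^{-1/2}(w_j(s_j\xi)-w_j(0))$ satisfy the same differential inequalities, with $A_j$ replaced by $s_j^{3/2}A_j$. They are bounded in $C^{1/2}(B_3)$. A subsequence converges uniformly to a viscosity solution $v$ of $-\Delta v\le N|\nabla v|^3$ with $v\le0=v(0)$. The strong maximum principle applies (use a Hopf barrier of small amplitude), so $v\equiv0$.

Now \eqref{half}, applied to $v_j-\inf_{B_2}v_j$, gives $[v_j]_{C^{1/2}(B_1)}\to0$. By Lemma \ref{grad} with $\beta=\frac12$, the sequence $|\nabla v_j(0)|$ is bounded. But $|\nabla v_j(0)|\ge G_j^{1/2}$, a contradiction.
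\end{proof}

The remaining lemmas are used for the examples. The first is false when $m=k=1$, and this accounts for the difference between Theorems \ref{t1} and \ref{t2}.

\begin{lem}\label{eta}
Let $m\ge2$, $0\le k<2m$ and $s_k>0$. There is a smooth $\eta\ge0$, supported in $\overline{B_1}$ and with $\int\eta=1$, such that $D^k(\Phi*\eta)$ has no zero on $\operatorname{supp}\eta$.
\end{lem}

\begin{proof}
If $k=0$, then $\Phi$ has one sign and any $\eta$ will do. If $k=1$, then $2m\le n$ and $\Delta\Phi$ is a nonzero multiple of $|x|^{2m-2-n}$. Take $\eta$ radial and supported in an annulus. Then $\Phi*\eta$ is radial and its Laplacian has a strict sign, so its gradient vanishes only at $0$.

Let $k\ge2$. The space $X$ of symmetric $k$-tensors has dimension greater than $n$. For each $\xi$, the tensors $(D^k\Phi*\zeta)(\xi)$ with $\zeta\in C_c^\infty(B_1)$ span $X$. Otherwise $Q(D)\Phi$ would vanish on an open set for some homogeneous polynomial $Q\ne0$ of degree $k$. By analyticity it would vanish off the origin. Being locally integrable, it would be the zero distribution, which is impossible because $\Delta^mQ(D)\Phi=Q(D)\delta_0$.

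By compactness, finitely many $\zeta_1,\dots,\zeta_J$ suffice for all $\xi\in\overline{B_2}$. Take a smooth $\eta_0$ that is positive in $B_1$ and zero elsewhere, and put $\eta_t=\eta_0+\sum t_l\zeta_l$. The zeros of $(\xi,t)\mapsto(D^k\Phi*\eta_t)(\xi)$ in $B_2\times\R^J$ form a manifold of dimension $n+J-\dim X<J$. Its projection to $\R^J$ is a null set. Choose a small $t$ outside this set and normalize $\eta_t$.
\end{proof}

\begin{lem}\label{cut}
Let $F\colon[0,1]\to(0,\infty)$ be continuous with $\int_0^1dt/F(t)\le Z$. There is a smooth nonincreasing $\theta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, such that $|\theta'|\le4ZF(\theta)$.
\end{lem}

\begin{proof}
The solution of $\theta'=-2ZF(\theta)$, $\theta(\frac14)=1$, reaches $0$ by time $\frac34$. Extend it by constants and mollify on a small scale.
\end{proof}

\begin{lem}\label{glue}
Let $U_j\in C^\infty(\R^n)$ be superharmonic, nonnegative in $B_2$, and harmonic outside compact sets $E_j\not\ni0$. Suppose that $\max_{E_j}|x|\to0$ and that $U_j\to0$ locally uniformly off the origin. Let $K_0,K_1\ge0$, and suppose that
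\[
-\Delta U_j\le R_j:=K_0U_j^p+K_1|\nabla(\Gamma+U_j)|^q\ \text{ on }E_j,\qquad\min_{E_j}R_j\to\infty.
\]
Then, after passing to a subsequence, $u=\Gamma+\sum U_j$ is smooth in $\R^n\setminus\{0\}$, is harmonic there outside $\bigcup E_j$, and satisfies
\[
0\le-\Delta u\le R_j\le4(K_0u^p+K_1|\nabla u|^q)\quad\text{on }E_j.
\]
\end{lem}

\begin{proof}
Choose the subsequence inductively so that the $E_j$ are disjoint and $|U_j|+|\nabla U_j|\le2^{-j}$ on $\{1/j\le|x|\le j\}\cup E_1\cup\dots\cup E_{j-1}$. On $E_j$, the difference $\nabla u-\nabla(\Gamma+U_j)$ is then bounded in terms of $U_1,\dots,U_{j-1}$. Hence $R_j\le2(K_0u^p+K_1|\nabla u|^q)+C_j$ on $E_j$, where $C_j$ is known before $U_j$ is chosen. It remains to require $R_j\ge2C_j$ on $E_j$.
\end{proof}

The next lemma constructs the tubes.

\begin{lem}\label{tube}
Let $n\ge3$ and $1<q\le2$, and let $\Lambda$ be large. Put $\nu=\Lambda^{3-n}$ if $n\ge4$, and $\nu=1/\log\Lambda$ if $n=3$. There are a positive superharmonic $U\in C^\infty(\R^n)$, harmonic outside a compact set $E\subset B_2\setminus\{0\}$, and a point $z=te_n\in E$ with $\frac12\le t\le1$, with the following properties. The constants depend only on $n$ and $q$.
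\begin{itemize}
\item[\rm(a)] $U(z)\ge1$, and $U(x)\le C\nu|x|^{2-n}$ for $|x|\ge2$.
\item[\rm(b)] If $M\ge C\nu$ and $v=U+M\Gamma$, then $|\nabla v|\ge c$ and $-\Delta v\le C\Lambda|\nabla v|^q$ on $E$.
\item[\rm(c)] If moreover $n\ge4$ and $q<2$, then $|\nabla v(z)|\ge c\Lambda^{1/(2-q)}$.
\end{itemize}
\end{lem}

\begin{proof}
We obtain $U$ by smoothing $\min\{V,H\}$, where $V$ is the potential of a segment and $H$ depends only on $x_n$.

\emph{Step 1: slope and radius of the tube.} In the situation of (c), let $s_0=\Lambda^{-1/(2-q)}$ and fix $\delta>0$ with $q\delta<\min\{q-1,2-q\}$. Otherwise let $s_0=\frac12$ and $\delta=0$. For $s_0\le s\le1$ define
\[
N(s)=\min\{s/s_0,1/s\}^\delta,\qquad G=\frac1{sN},\qquad \ell=\frac{NG^{1-q}}\Lambda=\frac{s^{q-1}N^q}\Lambda.
\]
Then $G\ge1$ is decreasing, $\ell$ is increasing, and $\ell(s)\le s$. For some fixed $\vartheta<1$,
\begin{equation}\label{slow}
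\ell(s')\le2(s'/s)^\vartheta\ell(s)\ \text{ for }s'\ge s,\qquad \int_{s_0}^1G\le C,\qquad \sum_{j\ge0,\ 2^js_0\le1}\frac1{N(2^js_0)}\le C.
\end{equation}

\emph{Step 2: the functions $V$ and $H$.} Let $\kappa=\ell^{n-3}$ if $n\ge4$. If $n=3$, let $\kappa=A/\log\Lambda\le1$, with $A$ fixed below. Put
\[
V(x)=\int_{s_0}^1\kappa(s)\,|x-(1-s)e_n|^{2-n}\,ds.
\]
Given $x=(x',x_n)$, let $(1-s)e_n$ be the nearest point of the segment $[0,(1-s_0)e_n]$, and let $d$ be the distance to it. From now on $G,\ell,\kappa$ are evaluated at this $s$. Put $\mathcal T=\{d\le s/4\}$ and $P=\kappa d^{2-n}$. Since $|x-(1-s')e_n|\approx d+|s'-s|$, the first inequality in \eqref{slow} gives in $\mathcal T$
\[
V\approx(\ell/d)^{n-3}\ \ (n\ge4),\qquad V\approx\kappa\log(1/d)\ \ (n=3),\qquad|\nabla V|\le CP.
\]
Let $\partial'$ be the derivative with respect to $|x'|$. The part $|s'-s|\le d$ of the integral shows that in $\mathcal T$
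\begin{equation}\label{sign}
\begin{aligned}
&-\partial'V\ge cP&&\text{if }0\le x_n\le1-s_0,\\
&\partial'V\le0,\quad\partial_nV\le0,\quad-\partial'V-\partial_nV\ge cP&&\text{if }x_n\ge1-s_0.
\end{aligned}
\end{equation}
Choose a smooth concave function $H$ of $x_n$, affine for $x_n\le\frac14$ and for $x_n\ge1-s_0$, with $-\partial_nH\approx G$ and $-\Delta H\le CG/s$. By \eqref{slow} its oscillation on $\mathcal T$ is bounded. Also $V\le C$ on $\partial\mathcal T$. After adding a constant to $H$, we have $1\le H\le C$ in $\mathcal T$ and $H>V$ on $\partial\mathcal T$. None of these constants depends on $A$.

On the layer $E'=\{x\in\mathcal T:0\le V-H\le1\}$ we have $V\approx1$. If $n\ge4$, this gives $d\approx\ell$ and $P\approx1/\ell\ge G$. If $n=3$, it gives $\log(1/d)\approx A^{-1}\log\Lambda$. We then fix $A$ so that $d\ge1/\Lambda$, and obtain $1\le P\le\Lambda$ for large $\Lambda$. In both cases
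\begin{equation}\label{layer}
cG\le P\le C/\ell\quad\text{on }E'.
\end{equation}

\emph{Step 3: smoothing.} Let $F(t)=\min_{s_0\le s\le1}\Lambda\ell^2(G+t/\ell)^q$. Up to a constant, $1/F$ is bounded by the sum of the reciprocals of this expression over $s=2^js_0$. Hence
\[
\int_0^1\frac{dt}{F(t)}\le C\sum\frac{G^{1-q}}{\Lambda\ell}=C\sum\frac1N\le C.
\]
Take $\theta$ from Lemma \ref{cut}, and set
\[
U=H+\int_0^{V-H}\theta(t)\,dt\ \text{ in }\mathcal T,\qquad U=V\ \text{ outside }\mathcal T.
\]
Then $U=V$ near $\partial\mathcal T$, and $U-H$ is constant near the segment. So $U$ is smooth. Also $\min\{V,H\}\le U\le V$. With $\theta=\theta(V-H)$, we have in $\mathcal T$
\[
-\Delta U=(1-\theta)(-\Delta H)+|\theta'|\,|\nabla(V-H)|^2\ge0.
\]
Thus $U$ is harmonic outside $E=E'\cup\{x\in\mathcal T:V\ge H,\ x_n\ge\frac14\}$. We have $G/s\le G/\ell\le\Lambda G^q$. By \eqref{layer} and $q\le2$, we have on $E'$
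\[
|\theta'|P^2\le C\Lambda(P\ell)^{2-q}(P\ell G+\theta P)^q\le C\Lambda(G+\theta P)^q.
\]
Therefore $-\Delta U\le C\Lambda(G+\theta P)^q$ on $E$, where $\theta P$ means $0$ off $E'$.

\emph{Step 4: the gradient.} We claim that $|\nabla v|\ge c(G+\theta P)$ on $E$. We have
\[
\nabla v=\theta\nabla V+(1-\theta)\nabla H+M\nabla\Gamma.
\]
If $x_n\ge0$, then $H$ and $\Gamma$ are nonincreasing in both $|x'|$ and $x_n$. So \eqref{sign} gives $|\nabla v|\ge c\theta P$, and also $|\nabla v|\ge-\partial_nv\ge c(1-\theta)G-C\theta P$. Together with \eqref{layer}, these prove the claim there. If $x_n<0$, then $x\in E'$, $d=|x|$ and $|\nabla U|\le CP\le C\nu|x|^{2-n}$. For $M/\nu$ large the term $M\nabla\Gamma$ dominates, and $|\nabla v|\ge P$. This proves the claim, and with it (b).

Finally, choose $z\in\mathcal T$ on the axis with $z_n>1-s_0$ and $V(z)=H(z)$. Then (a) holds. At $z$ we have $\theta=1$, and in the situation of (c) we have $P\approx1/\ell(s_0)=\Lambda^{1/(2-q)}$.
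\end{proof}

\section{Proofs when $m\ge2$}\label{s5}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t1}]
This part of the proof is also valid for $m=1$. Note that $P_k\ge1$ is nonincreasing and that $P_k(\delta\rho)\le\delta^{1-n}P_k(\rho)$ for $0<\delta\le1$.

We use the notation of Lemma \ref{loc}, with $r$ small. Write $\rho_*=\rho_*(r)$ and $v_k(\xi)=|D^ku(x+r\xi/8)|/\Gamma_k(r)$. For $|\xi|\le1$,
\begin{equation}\label{pot}
v_k(\xi)\le C+C\int\Phi_k(\min\{1,|\xi-\zeta|\})g(\zeta)\,d\zeta,\qquad
g\le C\sum_k\Lambda_k(r)\big(P_k(\rho_*)+v_k\big)^{\lambda_k}.
\end{equation}
We have written $P_k(\rho_*)$ in place of $1$ in order to cover Remark \ref{rg}.

In cases (B) and (C), $\Phi>0$ and $w\ge0$. Hence both $w$ and $\Phi*g$ are at most $h\le C$. This and \eqref{pot} prove the assertion for $P_i\equiv1$. Let $\kappa=1$ in cases (B) and (C). In case (A), let $\kappa\in(0,1)$ be a small constant chosen below. Since $\Phi*g\le C$ in the former cases and $\vp\to0$ in the latter, for small $r$ we have
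\begin{equation}\label{mor}
\vp\le\kappa\quad\text{and}\quad\int_{B_s(\xi)}g\le C\kappa\,\omega(s)\quad\text{for }|\xi|\le1,\ s\le1.
\end{equation}
Here and below $C$ is independent of $\kappa$.

Put $Q(\rho)=\kappa\omega(\rho)\rho^{-n}$. If $|\xi|\le1$ and $g\le Q(\rho)$ in $B_\rho(\xi)$, then
\begin{equation}\label{split}
v_k(\xi)\le C+C\kappa P_k(\rho).
\end{equation}
Indeed, $B_\rho(\xi)$ contributes at most $C\kappa P_k(\rho)$ to the integral in \eqref{pot}. In case (A), the rest contributes at most $\vp\Phi_k(\rho)$. In cases (B) and (C) with $k\ge1$, it contributes at most $C\sum_{j\ge0,\,2^j\rho\le1}P_k(2^j\rho)\le CP_k(\rho)$, by \eqref{mor}. In these two cases we already know that $v_0\le C$.

Let $l\ge1$ be the least integer such that $g\le Q(2^{-l})$ in $B_{1-2^{-l}}$. It exists because $g$ is bounded. Put $\rho=2^{-l}$. Then \eqref{split} holds for $|\xi|\le1-2\rho$, and in particular
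\begin{equation}\label{vi}
v_i(0)\le CP_i(\rho).
\end{equation}
It remains to bound $\rho$ from below. We may assume that $l\ge2$ and $\rho\le\rho_*$. By minimality, $g>Q(2\rho)\ge2^{-n}Q(\rho)$ somewhere in $B_{1-2\rho}$. Thus, for some $k$,
\begin{equation}\label{stop}
\kappa\omega(\rho)\rho^{-n}\le C\Lambda_k(r)\big(P_k(\rho_*)+\kappa P_k(\rho)\big)^{\lambda_k}.
\end{equation}
Under (H) there are four possibilities.
\begin{itemize}
\item If $d_k=0$ in case (A), then $\kappa\rho^{-n}\le C\rho_*^{-n}+C\kappa^{\lambda_k}\rho^{-n}$. As $\lambda_k>1$, we can fix $\kappa$ so small that this implies $\rho\ge c\rho_*$.
\item If $d_k>0$, then $\kappa\Theta_k(\rho)\le C\Lambda_k(r)\le C\Theta_k(\rho_*)$. Since $\Theta_k(\rho)\ge c(\rho_*/\rho)^{d_k/2}\Theta_k(\rho_*)$, we again get $\rho\ge c\rho_*$.
\item If $d_k=0$ in case (B), then $1\le Cr^{-\gamma_k}$, which is false for small $r$.
\item If $d_k=0$ in case (C), then $\log(e/\rho)\le Cr^{-\gamma_k/(\lambda_k-1)}$.
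\end{itemize}
With \eqref{vi}, this proves \eqref{b1} and the estimate in (iii).

In case (A) we have also shown that $g\le C\rho_*^{-n}$ in $B_{1/2}$. Split the integral in \eqref{pot} at the radius $\delta\rho_*$, where $\delta\le\frac12$. This gives
\[
v_i(0)\le C+C(\delta^n+\vp)P_i(\delta\rho_*)\le C+C(\delta+\vp\delta^{1-n})P_i(\rho_*).
\]
If $P_i(\rho_*)\to\infty$, we let $x\to0$ and then $\delta\to0$ to obtain the $o$ estimate.
\end{proof}

\begin{proof}[Proof of necessity and optimality in Theorem \ref{t1}]
Fix an index $k$. If $s_k>0$, take $\eta$ from Lemma \ref{eta}. Otherwise take any smooth probability density supported in $\overline{B_1}$. For $\rho\le\frac14$ let $\eta_\rho=\rho^{-n}\eta(\cdot/\rho)$ and $W_\rho=-\Phi*\eta_\rho$.

For $l<2m$ we have $|D^lW_\rho|\le C\Phi_l(\rho)$ in $B_{1/2}$. If $s_l>0$, then $D^lW_\rho(\rho\xi)=\rho^{-s_l}D^lW_1(\xi)$, and $D^lW_1\not\equiv0$ in $B_1$. If $s_l=0$ and $n$ is even, then $D^l\Phi$ is a nonzero constant tensor times $\log(5/|x|)$, plus a bounded function. Hence, for small $\rho$,
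\begin{equation}\label{low}
\max_{\overline{B_\rho}}|D^iW_\rho|\ge c\Phi_i(\rho),\qquad\text{and}\qquad|D^kW_\rho|\ge c\Phi_k(\rho)\ \text{ on }\operatorname{supp}\eta_\rho\ \text{ if }P_k\not\equiv1.
\end{equation}
Put
\[
Z_\rho(z)=W_\rho(z-e_n)+\sum_{|\alpha|\le2m-2}D^\alpha\Phi(z)\int\frac{(-y)^\alpha}{\alpha!}\eta_\rho(y-e_n)\,dy.
\]
For every $l$, Taylor's theorem gives $|D^lZ_\rho|\le C|z|^{1-n-l}$ for $|z|\ge3$. Also $|D^lZ_\rho|\le C\Gamma_l(|z|)$ in $B_3\setminus B_{1/2}(e_n)$. Both bounds are uniform in $\rho$.

Let $\kappa_j=2^{-j}$ in case (A), and $\kappa_j=1$ otherwise. Given $4r_{j+1}\le r_j\le\frac14$ and $\rho_j$ with $\nu_j:=\kappa_j\omega(\rho_j)\le2^{-j}$, define
\[
u(x)=C_0\Gamma(|x|)+\sum_{j\ge1}\nu_jr_j^{2-n}Z_{\rho_j}(x/r_j).
\]
This function is smooth off the origin. The function $-\Delta^mu$ is nonnegative, vanishes outside the sets $E_j=r_j(e_n+\operatorname{supp}\eta_{\rho_j})$, and is at most $C\nu_j\rho_j^{-n}r_j^{2-n-2m}$ on $E_j$.

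The balls $B_{r_j/2}(r_je_n)$ are disjoint. In the $j$th ball,
\[
u=C_0\Gamma+\nu_jr_j^{2-n}W_{\rho_j}(x/r_j-e_n)+R,\qquad|D^lR|\le C\Gamma_l(|x|),
\]
where $C$ is independent of $C_0$ and of the sequences. In the rest of $B_2\setminus\{0\}$ the same holds without the middle term. If $P_0\not\equiv1$, then $m$ is odd and $2m\le n$, so $W_\rho\ge0$ in $B_{1/2}$. We can therefore fix $C_0$ so that $u>0$, and so that $|D^ku|\ge\Gamma_k(|x|)$ if $P_k\equiv1$.

By \eqref{low} there are numbers $\bar\rho_j>0$, independent of the $r_j$, with the following property. If $\rho_j\le\bar\rho_j$ for all $j$, then $\nu_j\le2^{-j}$ and
\begin{equation}\label{big}
|D^ku|\ge c\kappa_jP_k(\rho_j)\Gamma_k(r_j)\ \text{ on }E_j,\qquad|D^iu(x_j)|\ge c\kappa_jP_i(\rho_j)\Gamma_i(r_j)
\end{equation}
for some $x_j$ with $|x_j-r_je_n|\le r_j/4$. Consequently $0\le-\Delta^mu\le K|x|^{-\alpha_k}|D^ku|^{\lambda_k}$ provided that
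\begin{equation}\label{adm}
\Theta_k(\rho_j)\le c_0\kappa_j^{\lambda_k-1}\Lambda_k(r_j),
\end{equation}
where $c_0$ is a small constant. If $\lambda_k>1$, we may take $c_0=1$ after multiplying $u$ by a large constant.

Suppose that (H) fails at the index $k$. If $d_k<0$, then \eqref{adm} holds for all small $\rho_j$, whatever the $r_j$ are. If $d_k=0$, then $\Theta_k\equiv1$, and either $\gamma_k>0$, or $\gamma_k=0$ and $\kappa_j=1$. So \eqref{adm} holds for small $r_j$, whatever the $\rho_j$ are. In both situations we can first choose $r_j$ and then take $\rho_j$ as small as we wish. By \eqref{big}, $D^iu$ has no pointwise bound.

In (ii), Remark \ref{rG} lets us assume that $\rho_*(0+)=0$. Choose $k$ with $d_k>0$ such that $\Theta_k(\rho_*(r))=\Lambda_k(r)$ along a sequence $r\to0$, and take the $r_j$ from this sequence. We have $\Theta_k(N\rho)/\Theta_k(\rho)\to N^{-d_k}$ as $\rho\to0$. Hence there are $N_j\ge1$, depending only on $\kappa_j$, such that $\rho_j=N_j\rho_*(r_j)$ satisfies $\rho_j\le\bar\rho_j$ and \eqref{adm} once $r_j$ is small. Then
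\[
|D^iu(x_j)|\ge c\kappa_jN_j^{1-n}\,\Gamma_i(r_j)P_i(\rho_*(r_j)).
\]
In cases (B) and (C) the coefficient is independent of $j$. In case (A) it is fixed before $r_j$ is chosen. This proves optimality in (ii).

For (iii), let $k$ attain $\tau$, and take $\log(e/\rho_j)=r_j^{-\tau}$ with $r_j$ small. Then \eqref{adm} holds with $c_0=1$, and $\log|D^iu(x_j)|\ge cr_j^{-\tau}$.
\end{proof}

\section{Proofs when $m=1$}\label{s6}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t2}]
Assume \eqref{H1}. If $q\le\frac n{n-1}$, then (H) holds and $\Lambda_0,\Lambda_1$ are bounded. The first proof in Section \ref{s5} gives $u=O(\Gamma)$ and $|\nabla u|=O(|x|^{1-n})$. So let $q>\frac n{n-1}$.

Fix $x$ with $r=|x|$ small. Let $\mu$ be the measure $-\Delta u$ restricted to $B_{3r/8}(x)$. By Lemma \ref{loc}, its mass is at most $\vp=o(1)$, and
\begin{equation}\label{rep}
u(y)\le C\Gamma(r)+C\int\Gamma(|y-z|)\,d\mu(z)\quad\text{in }B_{r/8}(x).
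\end{equation}
We may assume that $u(x)\ge C_1\Gamma(r)$, with $C_1$ large. Let $M(t)=\max_{\overline{B_t(x)}}u$ for $0\le t\le r/8$. Suppose that
\[
u(x)\le T\le M\le2T\quad\text{on an interval }[t_0,t_0+L],\quad L>0.
\]
We shall bound $L$ in terms of $T$.

\emph{Step 1: near an approximate maximum, $u$ is large on average.} Let $\ell_*=T^{-1/(n-2)}$ if $n\ge3$, and $\ell_*=T^{-p-1}$ if $n=2$. For $0<\rho\le\ell_*$ put
\[
G=G(\rho)=\min\{T/(2\rho),\ \rho^{-1/(q-1)}\}.
\]
Then $G^q\le G/\rho$. By the first two conditions in \eqref{H1}, or by the choice of $\ell_*$ when $n=2$, we also have $T^p\le2G/\rho$. Hence $-\Delta u\le CG/\rho$ wherever $u\le2T$ and $|\nabla u|\le9G$. Suppose that
\begin{equation}\label{near}
\rho\le\ell_*,\quad B_\rho(y)\subset B_{t_0+L}(x),\quad u(y)\ge T,\quad\text{and}\quad u\le u(y)+\rho G(\rho)\ \text{ in }B_\rho(y).
\end{equation}
By Lemma \ref{abp}, the mean of $u$ over $B_\rho(y)$ is at least $cT$. Average \eqref{rep} over this ball. Since $C_1$ is large, we get
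\begin{equation}\label{key}
T\le C\int\Gamma(\max\{\rho,|y-z|\})\,d\mu(z)\le C\vp\Gamma(\rho).
\end{equation}
As $\Gamma(\ell_*)\le CT$ and $\vp$ is small, \eqref{near} cannot hold with $\rho=\ell_*$.

\emph{Step 2: a good sphere.} Let $\ell=\min\{\ell_*,\,L/16,\,(L/(8T))^{q-1}\}$, so that $G(\ell)\ge8T/L$. There is $t\in[t_0,t_0+L/2]$ such that
\begin{equation}\label{good}
M(t+\ell)-M(t)\le8T\ell/L,\qquad \mu\{z:\ \big||z-x|-t\big|<s\}\le C\vp s/L\quad\text{for all }s>0.
\end{equation}
Indeed, the integral of $M(t+\ell)-M(t)$ over this interval is at most $T\ell$. So the first inequality fails on a set of measure at most $L/8$. For large $C$ the same is true of the second, by the weak type bound for the maximal function of the radial projection of $\mu$.

Choose $y\in\overline{B_t(x)}$ with $u(y)=M(t)$, and let $\delta=t-|y-x|$. Since $u\le u(y)$ in $B_\delta(y)$, Step 1 shows that $\delta<\ell_*$. Now \eqref{near} holds with $\rho=\max\{\delta,\ell\}$. This is clear if $\rho=\delta$, and it follows from \eqref{good} if $\rho=\ell$. In particular $\ell<\ell_*$.

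By \eqref{good}, $\mu(B_s(y))\le C\vp\min\{1,s/L\}$ for $s\ge\rho$. Thus \eqref{key} gives
\[
T\le\frac{C\vp}{L\ell^{n-3}}\ \ (n\ge4),\qquad T\le\frac{C\vp}L\log\frac L\ell\ \ (n=3),\qquad T\le C\vp\log\frac5\ell\ \ (n=2),
\]
where $\ell$ is either $L/16$ or $(L/(8T))^{q-1}$. If $n\ge4$, it follows that $TL^{n-2}\le C\vp$ or $T^{1-\sigma}L^{1+\sigma}\le C\vp$, and we note that $1+\sigma<n-2<a$. If $n=3$ and $L\ge1/T$, then $\log(L/\ell)\le C\log T$. If $n=2$, then $\log(5/\ell)\le C\log(T/L)$. Therefore
\begin{equation}\label{len}
L\le C\vp^{\frac1{n-2}}T^{-1/a}\ \ (n\ge4),\qquad L\le\frac{1+C\vp\log T}T\ \ (n=3),\qquad L\le e^{-T}\ \ (n=2).
\end{equation}

\emph{Step 3: summation.} The intervals $\{t:2^ju(x)\le M(t)\le2^{j+1}u(x)\}$, $j\ge0$, cover $[0,r/8]$. Summing \eqref{len} over $j$ gives, respectively,
\[
r\le o(1)\,u(x)^{-1/a},\qquad ru(x)\le C+o(1)\log u(x),\qquad r\le Ce^{-u(x)}.
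\]
These imply the stated estimates.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t3}]
Part (i) was proved above, so let $q>\frac n{n-1}$. Put $r=|x|$ and $w(\xi)=u(x+r\xi/8)$.

Suppose that $n\ge3$ and $q<2$. The latter is automatic for $n\ge4$. Lemma \ref{grad}, with $\beta=0$ and $T=1+\sup_{B_1}w$, gives
\[
|\nabla u(x)|\le C\big(T/r+T^{(p+1)/2}+T^{1/(2-q)}\big).
\]
We have $\frac{p+1}2\le\frac{n-1}{n-2}<\frac1{2-q}$. Also $t/r\le t^{(n-1)/(n-2)}$ for $t\ge r^{2-n}$. So the estimates follow from Theorem \ref{t2}.

Suppose that $n=3$ and $q=2$. By Theorem \ref{t2}, for small $r$ we have $|w|\le N$ and $|\Delta w|\le N(1+|\nabla w|^2)$ in $B_2$, with $N=r^{-4}$. Such a function has a $C^\beta(B_1)$ bound, where $\beta\in(0,1)$ and the bound depend only on $N$ \cite[Ch.~4, Theorem 1.1]{LU}. Lemma \ref{grad} now bounds $|\nabla w(0)|$ in terms of $r$ alone.

Suppose that $n=2$. By Lemma \ref{loc}, after subtracting a constant from $w$ we have $w\ge0$ in $B_2$ and $\int_{B_2}w\le C$. Since $u=O(\Gamma)$, Lemma \ref{plane} applies for small $r$, with $A=r$ and $\Lambda=Cr^{2-q}$. If $q<3$, Lemma \ref{grad} with $\beta=\frac12$ gives $|\nabla w(0)|\le Cr^{-(q-2)/(3-q)}$, as required. If $q=3$, the last assertion of Lemma \ref{plane} applies with $N=r^{-2}$.
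\end{proof}

\begin{proof}[Proof of necessity and optimality in Theorems \ref{t2} and \ref{t3}]
A pointwise bound for $\nabla u$ yields one for $u$, by integration along rays. We apply Lemma \ref{glue} to three kinds of functions $U_j$, located at scales $r=r_j\to0$.

\medskip\noindent{\bf Case 1.} \emph{One of the first two conditions in \eqref{H1} fails.} Then $n\ge3$. With $\theta$ as in Lemma \ref{cut}, let
\[
U(x)=T\int_{|x-re_n|/\ell}^\infty t^{1-n}\theta(2-t)\,dt\le T\ell^{n-2}|x-re_n|^{2-n}.
\]
This function is harmonic off $E=\{\ell\le|x-re_n|\le2\ell\}$. On $E$ we have $U\approx T$, $|\nabla U|\approx\theta T/\ell$ and $0\le-\Delta U\le T\ell^{-2}|\theta'|$. Let $N$ be a large constant.

If $(n-2)p>n$, take any fixed $\theta$ and $\ell=NT^{(1-p)/2}$. If $(n-2)p(q-1)>q$, take $G=T^{p/q}$ and $\ell=NG^{1-q}$, and use $F(t)=(G+tT/\ell)^q$ in Lemma \ref{cut}. Then $\int_0^1dt/F\le C\ell^2/(NT)$, and $|\nabla\Gamma|\le G$ on $E$ for large $T$. Either way,
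\[
-\Delta U\le CN^{-1}\big(U^p+|\nabla(\Gamma+U)|^q\big)\ \text{ on }E,\qquad T\ell^{n-2}\to0\ \text{ as }T\to\infty.
\]
Fix $N$ with $C/N\le K/4$. Lemma \ref{glue} gives a solution with $u(r_je_n)\ge cT_j$, where $T_j$ can be chosen arbitrarily large after $r_j$. So there is no pointwise bound.

\medskip\noindent{\bf Case 2.} \emph{$n\ge3$ and $q>\frac n{n-1}$.} The right side of \eqref{L} increases with $q$, so we may assume that $q\le2$ and $\sigma\le1$. Apply Lemma \ref{tube} with $\Lambda=T_j^{q-1}r_j^{2-q}$, and put
\[
U_j(x)=T_jU(x/r_j),\qquad x_j=r_jz,\qquad\vp_j=T_jr_j^{n-2}\nu.
\]
Then $U_j\le C\vp_j\Gamma$ for $|x|\ge2r_j$, and $\Gamma+U_j=T_jv(x/r_j)$ with $M=\nu/\vp_j$. If $\Lambda$ is large and $\vp_j$ is small, then on $r_jE$ we have
\[
-\Delta U_j\le C|\nabla(\Gamma+U_j)|^q\quad\text{and}\quad|\nabla(\Gamma+U_j)|\ge cT_j/r_j.
\]
Suppose that $\Lambda\to\infty$ and $\vp_j\to0$. Apply Lemma \ref{glue} with $K_0=0$, and multiply the result by a large constant. Since $q>1$, we obtain a solution of \eqref{L} with $u(x_j)\ge T_j$. If $n\ge4$ and $q<2$, then also
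\[
|\nabla u(x_j)|\ge c(T_j/r_j)\Lambda^{1/(2-q)}=cT_j^{1/(2-q)}.
\]

For $n\ge4$ we have $\vp_j=T_j^{1-\sigma}r_j^{1+\sigma}$. If $\sigma=1$, then $\vp_j=r_j^2$ however large $T_j$ is, so there is no pointwise bound. If $\sigma<1$, take $T_j=j^{-1}r_j^{-a}$. Then $\vp_j=j^{\sigma-1}$, and $\Lambda$ is large for small $r_j$ because $a(q-1)>2-q$.

For $n=3$ take $T_j=j^{-1}r_j^{-1}\log(1/r_j)$. For small $r_j$ we have $\log\Lambda\approx\log(1/r_j)$, because $q>\frac32$. Hence $\vp_j\le C/j$.

Since the $r_j$ may decrease as fast as we like, the $o$ estimates in Theorem \ref{t2} and Theorem \ref{t3}(ii) are optimal.

\medskip\noindent{\bf Case 3.} \emph{The gradient when $n\le3$ and $q>\frac n{n-1}$.} Fix $\beta\in(\frac{3-n}2,1)$. For small $\delta>0$ let
\[
Y=(1+\delta)|z|+z_n,\qquad W=2\delta^\beta|z|^\beta-Y^\beta.
\]
On $|z|=1$ we have $\delta\le Y\le3$, $\Delta Y=(1+\delta)(n-1)$ and $|\nabla Y|^2\le2(1+\delta)Y$. Hence
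\[
-\Delta W\ge\beta(n-3+2\beta)Y^{\beta-1}-C\delta^\beta>0.
\]
Also $\partial_nW/\beta=2\delta^\beta z_n-Y^{\beta-1}(1+z_n+\delta z_n)$ on $|z|=1$. For $z_n\le-\frac12$ this is at most $\delta^\beta z_n$, and for $z_n\ge-\frac12$ it is negative when $\delta$ is small.

Let $W_\rho$ be a mollification of $W$ at a scale $\rho\le\frac14$, and put $t=|z|+\rho$. By homogeneity,
\[
0\le-\Delta W_\rho\le Ct^{\beta-2},\qquad-\partial_nW_\rho\ge ct^{\beta-1}.
\]
Let $\chi\in C_c^\infty(B_{1/4})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{1/8}$. For small $\nu>0$, let
\[
U=-\Phi*f,\qquad f(x)=\nu r^{-n}(-\chi\Delta W_\rho)(z),\qquad z=x/r-e_n.
\]
Then $\int f\le C\nu$. In $B_1$, the function $\Phi*(\chi\Delta W_\rho)-W_\rho$ has bounded Laplacian and bounded $L^1$ norm, uniformly in $\rho$. So its gradient is bounded in $B_{1/2}$. Therefore, for $|z|\le\frac14$,
\[
-\partial_n(\Gamma+U)\ge cr^{1-n}(1+\nu t^{\beta-1}).
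\]
Put $\gamma=2-q+\beta(q-1)$. The inequality $-\Delta U\le\frac K4|\nabla(\Gamma+U)|^q$ holds provided that
\begin{equation}\label{cone}
\nu^{q-1}t^\gamma\ge Cr^{(n-1)q-n}\quad\text{for }\rho\le t\le1.
\end{equation}
With $\nu=\nu_j\to0$, Lemma \ref{glue} then gives a solution with $|\nabla u(r_je_n)|\ge c\nu_jr_j^{1-n}\rho_j^{\beta-1}$.

As $\beta\downarrow\frac{3-n}2$, we have $\gamma/(1-\beta)\downarrow5-n-q$. If $q>5-n$, choose $\beta$ with $\gamma<0$. For small $r_j$, \eqref{cone} holds for every $\rho_j$, so $\nabla u$ has no pointwise bound.

If $q\le5-n$, then $\gamma>0$. Choose $\rho_j$ to give equality in \eqref{cone} at $t=\rho_j$. Then
\[
|\nabla u(r_je_n)|\ge c(\nu_j)\,r_j^{-b},\qquad b=n-1+\big((n-1)q-n\big)\frac{1-\beta}\gamma,
\]
and $r_j$ can be taken arbitrarily small after $\nu_j$. As $\beta\downarrow\frac{3-n}2$, the exponent $b$ tends to $1/(5-n-q)$, or to $\infty$ if $q=5-n$. This completes the proof of Theorem \ref{t3}.
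\end{proof}

\section{Proof when the singular set is a manifold}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $N\ge3$ be the codimension of $\Sigma$, and let $f=-\Delta^mu\ge0$. We first prove the following substitute for \eqref{int}. For small fixed $\delta$ and small $t$,
\begin{equation}\label{int2}
\int_{t<d<2t}u\le Ct^2\quad\text{and}\quad\int_{0<d<\delta}d^{2m-2}f<\infty.
\end{equation}

Let $\mathcal L=\partial_s^2+\frac{N-1}s\partial_s$. Near $\Sigma$ we have $|\nabla d|=1$, and the derivatives of order $j$ of $\Delta d-(N-1)/d$ are $O(d^{-j})$. By induction on $m$, for any function $\psi$,
\begin{equation}\label{rad}
\big|\Delta^m[\psi(d)]-(\mathcal L^m\psi)(d)\big|\le C\sum_{j=1}^{2m-1}d^{j+1-2m}|\psi^{(j)}(d)|.
\end{equation}
Let $\psi$ be the solution of $\mathcal L^m\psi=\chi_{[1,2]}$ that vanishes on $(0,1]$. Repeated integration shows that $\psi\ge0$. As $N\ge3$, it also shows that $\mathcal L^{m-1}\psi$ has a finite positive limit at infinity. For $s>2$, $\psi$ solves an Euler equation. It is therefore a positive multiple of $s^{2m-2}$, plus multiples of $s^j$ and $s^j\log s$ with $j<2m-2$. In particular $|\psi^{(j)}(s)|\le Cs^{2m-2-j}$ for $j\le2m$.

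Test the equation $-\Delta^mu=f$ with $\zeta\,t^{2m-2}\psi(d/t)$, where $\zeta\ge0$ is a cutoff equal to $1$ on $\{d\le\delta\}$ and supported in $\{d<2\delta\}$. By \eqref{rad},
\[
\int_{d<\delta}f\,t^{2m-2}\psi(d/t)+\frac1{t^2}\int_{t<d<2t}u\le CJ(t),\qquad J(t):=1+\int_{t<d<\delta}\frac ud.
\]
Hence $J(t)-J(2t)\le CtJ(t)$. Iteration over dyadic values of $t$ shows that $J$ is bounded. With Fatou's lemma, this proves \eqref{int2}.

Since $n\ge3$, \eqref{int2} gives Lemma \ref{loc} with $r=d(x)$, uniformly as $d(x)\to0$. The proofs of the upper bounds use only that lemma and the inequality in $B_{r/2}(x)$. They therefore apply without change.

For the examples, choose coordinates in which $0\in\Sigma$ and $e_n$ is normal to $\Sigma$ at $0$. As $n\ge3$, the functions constructed in Sections \ref{s5} and \ref{s6} are positive solutions in all of $\R^n\setminus\{0\}$, for any prescribed $K$. At the points where they are large we have $d(x)\approx|x|$. When $m\ge2$, the same is true on the support of $\Delta^mu$, so the weights change only by bounded factors. Finally, a bound for $\nabla u$ yields one for $u$ by integration along normals. This proves all the assertions of necessity and optimality.
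\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, A priori estimates for elliptic equations with reaction terms involving the function and its gradient, arXiv:1810.12230.

\bibitem{Do} Y. Domar, On the existence of a largest subharmonic minorant of a given function, Ark. Mat. 3 (1957), 429--440.

\bibitem{DY} X. Du and H. Yang, Local behavior of positive solutions of higher order conformally invariant equations with a singular set, arXiv:2005.11998.

\bibitem{FQ} R. Filippucci and Y. Qin, Quasilinear elliptic equations with mixed nonlinearities, arXiv:2611.37879.

\bibitem{GMT} M. Ghergu, A. Moradifam and S. D. Taliaferro, Isolated singularities of polyharmonic inequalities, J. Funct. Anal. 261 (2011), 660--680; arXiv:1006.2756.

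\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, New York, 1968.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.

\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{T1} S. D. Taliaferro, Isolated singularities of nonlinear elliptic inequalities, Indiana Univ. Math. J. 50 (2001), 1885--1897.

\bibitem{T2} S. D. Taliaferro, Isolated singularities of nonlinear elliptic inequalities. II. Asymptotic behavior of solutions, Indiana Univ. Math. J. 55 (2006), 1791--1812.

\bibitem{T} S. D. Taliaferro, Pointwise bounds and blow-up for nonlinear polyharmonic inequalities, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 1069--1096; arXiv:1505.00254.

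\end{thebibliography}
\end{document}
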